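\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\LD{\operatorname{LD}}

\begin{document}

\title{A Short Proof of the Trianguloid Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galashin, Nenashev, and Postnikov encoded triangulations of the root polytope
of a bipartite graph by \emph{trianguloids}, which are defined by local axioms.
We give a short proof of their theorem. One lemma, applied twice to a shortest
alternating cycle, shows directly that the trees of a trianguloid are pairwise
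compatible. We also correct the statement for non-complete graphs. There the
axioms can leave some boundary labels free, and one obtains a bijection either
by ignoring these labels or by adding one more local axiom.
\end{abstract}

\maketitle

\section{Introduction}

A triangulation of $\Delta^{m-1}\times\Delta^{n-1}$, or of the \emph{root
polytope} $Q_G$ of a connected bipartite graph $G\subset K_{m,n}$, can be
recorded as a family of pairwise \emph{compatible} spanning trees~\cite{AB,Pos}.
Compatibility is a global condition, since it constrains every pair of trees.
Galashin, Nenashev, and Postnikov~\cite{GNP} showed that it can be traded for
the local axioms of a \emph{trianguloid}.

The hard direction of their theorem produces a triangulation from a trianguloid.
The proof in~\cite[Section~7]{GNP} goes through facets. A lemma on paths shows
that the graphs attached to a trianguloid are trees and that adjacent trees are
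compatible. The facets that are interior to $Q_G$ are then characterized, and a
neighboring simplex is found across each of them. Finally, two topological
arguments, together with the volume formula of~\cite{Pos}, show that the
simplices cover $Q_G$ and meet properly.

For $G=K_{m,n}$, trianguloids have since been related to \emph{tope
arrangements} and \emph{matching ensembles}~\cite{OY} by Loho and
Smith~\cite{LS} and by Yao~\cite{Yao}. In particular, Yao proved that the axioms
other than the hexagon axiom amount to pairwise compatibility of the
semi-matchings, which is weaker than compatibility of the trees. Tropical
oriented matroids and matching ensembles for arbitrary $G$ are treated
in~\cite{JYYZ}.

We prove compatibility of all pairs of trees directly (Lemma~\ref{lem:overflow}
and Proposition~\ref{prop:compatible}). A count of simplices then finishes the
proof. The lemma on paths, the analysis of facets, and the topological arguments
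are not needed, and neither are mixed subdivisions or the volume formula. The
only outside results we use are Hall's marriage theorem and the fact that a
polytope can be triangulated without new vertices.

Several ingredients are borrowed. Section~\ref{sec:prelim} consists of known
facts, and the check of the axioms in Section~\ref{sec:forward}
follows~\cite[Section~6]{GNP}. The partial order in the proof of
Lemma~\ref{lem:overflow} is a condensed form of the matrix argument
in~\cite[Lemma~7.6]{GNP}. Walks that preserve part of a matching or of a monomial
appear in related settings in~\cite{BZ,LS,AFL}. That compatibility and a count
suffice is noted in~\cite{OY,GNP,Yao}. Our contribution is the capacity
statement of Lemma~\ref{lem:overflow} and its use on a shortest cycle.

For non-complete $G$, the statement of~\cite[Theorem~5.6]{GNP} is false if read
literally: a trianguloid may carry labels that its trees do not use and its
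axioms do not determine (Example~\ref{ex:free}). We prove both natural
corrections for all connected $G$. For $G=K_{m,n}$, each of them is the original
statement. All references to~\cite{GNP}, including this one, are to the arXiv
version of March 2018.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} states the
results. The two directions of the main theorem (Theorem~\ref{thm:main}) are
proved in Sections~\ref{sec:forward} and~\ref{sec:backward}.
Section~\ref{sec:boundary} treats the additional axiom and is not needed for the
main theorem.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a connected bipartite graph with left vertices $[m]=\{1,\dots,m\}$
and right vertices $[\bar n]=\{\bar1,\dots,\bar n\}$. Subgraphs are sets of
edges. For $H\subset G$, let $N_i(H)\subset[\bar n]$ be the set of neighbors of
$i\in[m]$, and put
\[
\LD(H):=(|N_i(H)|)_{i\in[m]},\qquad \LD^-(H):=\LD(H)-(1,\dots,1).
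\]
Vectors are compared coordinatewise, and $a(S):=\sum_{i\in S}a_i$.

\subsection{Triangulations}
For $H\subset G$, let $\Delta_H\subset\R^{m+n}$ be the convex hull of the vectors
$e_i-e_{\bar u}$ with $(i,\bar u)\in H$. The \emph{root polytope} is
$Q_G:=\Delta_G$. A linear combination of these vectors is given by weights on the
edges, and its coordinates are, up to sign, the weighted degrees of the vertices.

A cycle gives a linear relation with coefficients $\pm1$. On a forest, the
weights are recovered from the weighted degrees by removing leaves one at a time,
and integer degrees force integer weights. Hence the independent sets of vectors
correspond to forests, and all spanning trees give bases of the same lattice. So
the top-dimensional simplices are the $\Delta_T$ for spanning trees $T$, and they
have equal volumes~\cite[Lemma~12.5]{Pos}.

A \emph{triangulation} $\tau$ of $Q_G$ is a geometric simplicial complex with
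union $Q_G$ whose simplices are of the form $\Delta_F$ for forests $F$. We write
$F\in\tau$ for $\Delta_F\in\tau$. The spanning trees $T\in\tau$ are the
\emph{trees of $\tau$}. Their simplices cover $Q_G$ and determine $\tau$.

\begin{definition}
A \emph{conflict} between $H,H'\subset G$ is a pair of matchings $M\subset H$,
$M'\subset H'$ obtained by taking alternate edges of a cycle of $G$. Its
\emph{support} is the set of left vertices of the cycle. If there is no conflict,
then $H$ and $H'$ are \emph{compatible}.
\end{definition}

\begin{lemma}[{cf.~\cite[Lemma~12.6]{Pos}}]\label{lem:conflict}\leavevmode
\begin{enumerate}
\item If $x\neq x'$ are nonnegative weightings supported on $H$ and $H'$,
respectively, with the same weighted degrees, then $H$ and $H'$ have a conflict.
\item Forests $F,F'$ are compatible if and only if
$\Delta_F\cap\Delta_{F'}=\Delta_{F\cap F'}$.
\end{enumerate}
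\end{lemma}

\begin{proof}
(1) Direct the edges with $x>x'$ to the right and those with $x<x'$ to the left.
Every vertex with an incoming edge has an outgoing one. So there is a directed
cycle, and it is a conflict.

(2) If $F$ and $F'$ are compatible, the equality follows from (1). If $(M,M')$ is
a conflict, the common barycenter of $\Delta_M$ and $\Delta_{M'}$ lies in
$\Delta_F\cap\Delta_{F'}$. It does not lie in $\Delta_{F\cap F'}$, for then
$M\subset F'$ and $F'$ would contain a cycle.
\end{proof}

\subsection{Degree vectors}
A (right) \emph{semi-matching} is a subgraph $F\subset G$ that matches each right
vertex to exactly one left vertex. Let $P_G\subset\R^m$ be the Minkowski sum over
$\bar u\in[\bar n]$ of the simplices
$\operatorname{Conv}\{e_i\mid(i,\bar u)\in G\}$, and let $P_G^-$ be the set of
points $p$ with $p+e_r\in P_G$ for all $r\in[m]$. Put
\[
A:=P_G\cap\Z^m,\qquad B:=P_G^-\cap\Z^m.
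\]
Let $\nu(S)$ be the number of right vertices adjacent in $G$ to $S\subset[m]$.
Every $a\in A$ satisfies $a([m])=n$ and $a(S)\le\nu(S)$ for all $S$. An integer
vector satisfying these conditions is nonnegative, so by Hall's theorem it equals
$\LD(F)$ for a semi-matching $F$. Every such $\LD(F)$ lies in $A$. Thus both
descriptions characterize $A$, and
\begin{equation}\label{eq:B}
B=\{b\in\Z^m\mid b([m])=n-1,\ b(S)<\nu(S)\text{ for all }S\ne\emptyset\}.
\end{equation}
In particular, $0\le b_i<n$ for $b\in B$.

Given a spanning tree $T$ and a root $r\in[m]$, match each right vertex to its
parent. The resulting semi-matching $T^r\subset T$ contains all edges of $T$ at
$r$ and has $\LD(T^r)=\LD^-(T)+e_r$. Therefore $\LD^-(T)\in B$.

Let $F$ be a semi-matching and $a=\LD(F)$. A nonempty set $S\subset[m]$ is
\emph{$F$-closed} if $F$ matches every $G$-neighbor of $S$ into $S$, or
equivalently if $a(S)=\nu(S)$. By~\eqref{eq:B},
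\begin{equation}\label{eq:closed}
a-e_r\in B\quad\Longleftrightarrow\quad r\text{ lies in every $F$-closed set}.
\end{equation}
If $(M,M')$ is a conflict with support $I$ and $M\subset F$, then
\begin{equation}\label{eq:around}
\text{every $F$-closed set that meets $I$ contains $I$}.
\end{equation}
Indeed, if $S$ is $F$-closed, $i\in S$, $(i,\bar u)\in M'$, and
$(i',\bar u)\in M$, then $i'\in S$, and so on around the cycle.

Finally, $B$ has the exchange property of polymatroid bases; see~\cite{Kal}.

\begin{lemma}\label{lem:exchange}
If $b,b^*\in B$ and $b_k>b^*_k$, then $b+e_i-e_k\in B$ for some $i$ with
$b_i<b^*_i$.
\end{lemma}

\begin{proof}
Call $S\neq\emptyset$ \emph{tight} if $b(S)=\nu(S)-1$. If two tight sets $S,S'$
meet, their union is tight, because
\[
b(S\cup S')\ge\nu(S)+\nu(S')-\nu(S\cap S')-1\ge\nu(S\cup S')-1.
\]
So the union $U$ of all tight sets avoiding $k$ is a disjoint union of tight sets,
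and $b^*(U)\le b(U)$. Since $b^*_k<b_k$, some $i\notin U\cup\{k\}$ has
$b_i<b^*_i$. Every tight set containing $i$ contains $k$, so $b+e_i-e_k\in B$
by~\eqref{eq:B}.
\end{proof}

\section{Main results}\label{sec:main}

In~\cite[Section~5]{GNP}, a trianguloid labels each arrow $a-e_i\to a$, where
$a\in A$ and $a_i>0$, by a subset of $[\bar n]$. Axiom (T1$'$) there requires this
label to have size $a_i$. Axiom (T2$'$) requires each $\bar u$ to occur on an
arrow $a-e_i\to a$ with $(i,\bar u)\in G$, for every $a$. Together they say
exactly that the labels entering $a$ are the sets $N_i(F(a))$ for a semi-matching
$F(a)$ with $\LD(F(a))=a$. We state the other two axioms in this language.

\begin{definition}
Let $\TT=(F(a))_{a\in A}$ be a family of semi-matchings with $\LD(F(a))=a$, and
put
\[
T(b):=\bigcup_{r\in[m]}F(b+e_r)\qquad\text{for }b\in B.
\]
The family is a \emph{trianguloid} if it satisfies the following axioms.
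\begin{enumerate}
\item[(T3$'$)] If $a$ and $a'=a+e_i-e_j$ lie in $A$, then
$N_i(F(a))\subset N_i(F(a'))$.
\item[(T4$'$)] (\emph{Hexagon axiom.}) Let $c\in\Z^m$, let $i,j,k\in[m]$ be
distinct, and write $T_l$ for $T(c+e_l)$. If $c+e_i,c+e_k\in B$ and
$N_j(T_i)\ne N_j(T_k)$, then
\[
c+e_j\in B,\qquad N_k(T_i)=N_k(T_j),\qquad N_i(T_j)=N_i(T_k).
\]
\end{enumerate}
\end{definition}

Axiom (T3$'$) gives
\begin{equation}\label{eq:T}
N_i(T(b))=N_i(F(b+e_i)),\qquad\text{and hence}\qquad\LD^-(T(b))=b.
\end{equation}
So the graphs $T(b)$ are those of~\cite{GNP}, and they record exactly the labels
of the arrows that start in $B$.

For a triangulation $\tau$ and $a\in A$, there is a unique semi-matching
$F_\tau(a)\in\tau$ with $\LD(F_\tau(a))=a$ (Lemma~\ref{lem:degrees}). Put
$\TT_\tau:=(F_\tau(a))_{a\in A}$.

\subsection{The case $G=K_{m,n}$}

\begin{theorem}[{\cite[Theorem~3.6]{GNP}}]\label{thm:K}
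Triangulations of $\Delta^{m-1}\times\Delta^{n-1}$ correspond bijectively to
trianguloids on $K_{m,n}$ via $\tau\mapsto\TT_\tau$.
\end{theorem}

\subsection{The case of arbitrary $G$}
Call two trianguloids \emph{equivalent} if they agree on all arrows that start in
$B$, that is, if they have the same graphs $T(b)$. For $G=K_{m,n}$ every arrow
starts in $B$, so the next result contains Theorem~\ref{thm:K}.

\begin{theorem}[{cf.~\cite[Theorem~5.6]{GNP}}]\label{thm:main}
For every triangulation $\tau$ of $Q_G$, the family $\TT_\tau$ is a trianguloid.
Every trianguloid is equivalent to $\TT_\tau$ for exactly one triangulation
$\tau$, and its graphs $T(b)$, $b\in B$, are the trees of $\tau$.
\end{theorem}

This is what the argument of~\cite{GNP} establishes. The statement given there has
equality in place of equivalence, and in that form it fails.

\begin{example}\label{ex:free}
Let $m=4$ and $n=3$, with $N_1(G)=N_2(G)=\{\bar1,\bar2\}$,
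$N_3(G)=\{\bar2,\bar3\}$, and $N_4(G)=\{\bar3\}$. All left degrees are at most
$2$, so (T3$'$) holds for every family: for $i\neq j$, either the smaller set is
empty or the larger one is $N_i(G)$. By~\eqref{eq:B}, each $b\in B$ has
$b_1+b_2\le1$ and $b_4=0$, so $b_3\ge1$. Hence for $a=(1,1,0,1)$, the
semi-matching $F(a)$ enters neither the definition of the $T(b)$ nor (T4$'$). But
there are two semi-matchings with degree vector $a$. Take any $\TT_\tau$ and
replace $F_\tau(a)$ by the other one. The result is a different trianguloid with
the same trees, so it is not of the form $\TT_{\tau'}$.
\end{example}

Equality is restored by a local axiom that is vacuous for $G=K_{m,n}$.
\begin{enumerate}
\item[(T5$'$)] Let $d\in\Z^m$ and let $i,j,k\in[m]$ be distinct. If
$d+e_i,d+e_k\in A$ and $d+e_j\notin A$, then $N_j(F(d+e_i))=N_j(F(d+e_k))$.
\end{enumerate}

\begin{theorem}\label{thm:boundary}
Triangulations of $Q_G$ correspond bijectively, via $\tau\mapsto\TT_\tau$, to
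trianguloids that satisfy \textup{(T5$'$)}.
\end{theorem}

\section{From triangulations to trianguloids}\label{sec:forward}

Fix a triangulation $\tau$. The following lemma is due to~\cite{Pos,GNP}. The
points used to prove its second part are the \emph{markers} of~\cite{KP}.

\begin{lemma}\label{lem:degrees}
Each $a\in A$ equals $\LD(F)$ for exactly one semi-matching
$F=F_\tau(a)\in\tau$. Each $b\in B$ equals $\LD^-(T)$ for exactly one tree $T$ of
$\tau$, namely $T=\bigcup_rF_\tau(b+e_r)$. In particular, $\tau$ has $|B|$ trees.
\end{lemma}

\begin{proof}
For $p\in P_G$, there is a nonnegative weighting of $G$ with left degrees $p$ and
all right degrees equal to $1$. As $\tau$ covers $Q_G$, we may take it to be
supported on a tree $T$ of $\tau$.

For $p=a$ the weights are integers, so they define a semi-matching in $\tau$. It
is unique by Lemma~\ref{lem:conflict}.

For $p=b+\frac1m(1,\dots,1)$ we get $|N_i(T)|\ge p_i>b_i$, since no weight exceeds
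$1$. So $\LD^-(T)\ge b$, and equality holds because both vectors have sum $n-1$.
Any tree $T$ of $\tau$ with $\LD^-(T)=b$ satisfies $T^r=F_\tau(b+e_r)$ for all
$r$, and $T=\bigcup_rT^r$.
\end{proof}

For a subgraph $H$ and a semi-matching $F$, define a directed multigraph $D(H,F)$
on $[m]$. For each edge $(l,\bar u)\in H\setminus F$, it has an arc from $l$ to the
vertex to which $F$ matches $\bar u$. The following properties come directly from
the definition.
\begin{enumerate}
\item[(D1)] A vertex $l$ is a sink if and only if $N_l(H)\subset N_l(F)$. No arc
leaves an $F$-closed set.
\item[(D2)] A directed cycle gives a conflict between $H$ and $F$.
\item[(D3)] If $H$ is a semi-matching, then outdegree minus indegree is
$\LD(H)-\LD(F)$. If this vector is $e_j-e_i\ne0$, then $D(H,F)$ therefore
decomposes into a path from $j$ to $i$ and directed cycles.
\end{enumerate}

\begin{proposition}\label{prop:forward}
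The family $\TT_\tau$ is a trianguloid.
\end{proposition}

\begin{proof}
Let $a\neq a'$ be as in (T3$'$). By (D2) and (D3), $D(F_\tau(a),F_\tau(a'))$ is a
path from $j$ to $i$. So $i$ is a sink, which is (T3$'$).

In the setting of (T4$'$), let $F:=F_\tau(c+e_j+e_k)$. We have $T_i\in\tau$ by
Lemma~\ref{lem:degrees}, so $D(T_i,F)$ is acyclic. A vertex $l\ne j,k$ has larger
degree in $T_i$ than in $F$, so it is not a sink. Nor is $j$, because $N_j(T_i)$
and $N_j(F)=N_j(T_k)$ are different sets of equal size. Thus $k$ is the only sink,
and every vertex has a directed path to $k$. By (D1), $k$ lies in every $F$-closed
set, so $c+e_j\in B$ by~\eqref{eq:closed}. Also
$N_k(T_i)\subset N_k(F)=N_k(T_j)$, and these sets have equal size. Exchanging $i$
and $k$ gives the remaining equality.
\end{proof}

\section{From trianguloids to triangulations}\label{sec:backward}

Fix a trianguloid. Think of the vector $z$ below as a list of capacities. The lemma
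moves $b$ to a point that respects them, in such a way that a vertex left with spare
capacity has lost none of its edges.

\begin{lemma}\label{lem:overflow}
Let $z\in\Z^m$ satisfy $z\ge b^*$ for some $b^*\in B$. For every $b\in B$, there is
$\tilde b\in B$ such that $\tilde b\le z$ and
\[
N_j(T(b))\subset N_j(T(\tilde b))\qquad\text{whenever }\tilde b_j<z_j.
\]
\end{lemma}

\begin{proof}
If $b\le z$, take $\tilde b=b$. Otherwise fix $k$ with $b_k>z_k$, and let
$L:=\{j\mid b_j<z_j\}$. We will find $i\in L$ such that $b+e_i-e_k\in B$ and
\begin{equation}\label{eq:step}
N_j(T(b))\subset N_j(T(b+e_i-e_k))\qquad\text{for all }j\in L.
\end{equation}
Passing to $b+e_i-e_k$ lowers $\sum_j\max(b_j-z_j,0)$ and adds nothing to $L$, so
repeating this step proves the lemma.

Let $c:=b-e_k$ and $T_l:=T(c+e_l)$, so that $T_k=T(b)$. The set
$C:=\{i\in L\mid c+e_i\in B\}$ is nonempty by Lemma~\ref{lem:exchange}. For
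$i\in C$ and $j\in L\setminus\{i\}$, write $j\prec i$ if $N_j(T_i)\ne N_j(T_k)$.
In that case, (T4$'$) gives $j\in C$ and $i\not\prec j$.

The relation is also transitive. If $l\prec j\prec i$, then $l\ne i$ and
$j\not\prec l$, so $N_j(T_l)=N_j(T_k)\ne N_j(T_i)$. Now (T4$'$) for the indices
$i,j,l$ gives $N_l(T_i)=N_l(T_j)$. This set differs from $N_l(T_k)$, so
$l\prec i$.

Thus $\prec$ is a strict partial order on $C$. Let $i$ be a minimal element.
Then~\eqref{eq:step} holds with equality for $j\ne i$. For $j=i$, we have
$N_i(T_k)=N_i(F(c+e_k+e_i))\subset N_i(T_i)$ by~\eqref{eq:T}.
\end{proof}

\begin{proposition}\label{prop:compatible}
For all $b,b'\in B$, not necessarily distinct, the graphs $T(b)$ and $T(b')$ are
compatible.
\end{proposition}

\begin{proof}
Suppose not. Among all pairs $b,b'$, choose a conflict $M\subset T(b)$,
$M'\subset T(b')$ whose support $I$ is as small as possible.

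\emph{Step 1: we may assume that $b(I)=\nu(I)-1$.} The edges of $G$ at $I$ form a
connected graph on $|I|+\nu(I)$ vertices. Extend a spanning tree of this graph to a
spanning tree $T^*$ of $G$. Then $b^*:=\LD^-(T^*)\in B$ has $b^*(I)=\nu(I)-1$.
Apply Lemma~\ref{lem:overflow} with $z_i=n$ for $i\in I$ and $z_j=b^*_j$ for
$j\notin I$. The resulting $\tilde b$ satisfies $M\subset T(\tilde b)$ and
$\tilde b(I)\ge b^*(I)$, with equality by~\eqref{eq:B}. Replace $b$ by $\tilde b$.

\emph{Step 2: extending $M$ to a semi-matching.} Fix $r\in I$. By Step~1, $I$ is
closed for $F(b+e_r)$. In this semi-matching, rematch the right vertices of the
cycle according to $M$. We get a semi-matching $E$ with $M\subset E\subset T(b)$.
The set $I$ is $E$-closed, and $a:=\LD(E)$ agrees with $b$ outside $I$. So
by~\eqref{eq:B} every $E$-closed set meets $I$, and by~\eqref{eq:around} it contains
$I$. Thus~\eqref{eq:closed} gives
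\begin{equation}\label{eq:I}
a-e_i\in B\quad\Longleftrightarrow\quad i\in I.
\end{equation}

\emph{Step 3: for $d\in B$, no conflict between $T(d)$ and $F(a)$ has support inside
$I$.} Apply Lemma~\ref{lem:overflow} to $d$, with $z=a$ and $b^*=a-e_r$. The
resulting point is $a-e_i$ for some $i$, and $i\in I$ by~\eqref{eq:I}. Hence
\[
N_i(T(d))\subset N_i(T(a-e_i))=N_i(F(a)).
\]
So $i$ lies on no conflict between $T(d)$ and $F(a)$: such a conflict would contain
an edge $(i,\bar u)\in T(d)$ with $\bar u$ matched by $F(a)$ to another vertex. A
conflict with support inside $I\setminus\{i\}$ is excluded by the minimality of
$I$, because $F(a)\subset T(a-e_r)$.

To conclude, note that $I$ is closed for both $E$ and $F(a)$. Their edges at $I$
therefore form two graphs with the same left and right degrees. By
Lemma~\ref{lem:conflict}(1) and Step~3 for $d=b$, these graphs are equal. Thus
$M\subset F(a)$. Since $M'\subset T(b')$, this contradicts Step~3 for $d=b'$.
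\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:K} and~\ref{thm:main}]
The first assertion of Theorem~\ref{thm:main} is Proposition~\ref{prop:forward}.
Now take any trianguloid. Each $T(b)$ is compatible with itself, so it has no cycle.
By~\eqref{eq:T} it has $m+n-1$ edges, so it is a spanning tree, and different points
$b$ give different trees. By Proposition~\ref{prop:compatible} and
Lemma~\ref{lem:conflict}(2), the $|B|$ simplices $\Delta_{T(b)}$ meet in common
faces.

The polytope $Q_G$ has some triangulation, and by Lemma~\ref{lem:degrees} that
triangulation also has $|B|$ trees. All top-dimensional simplices have equal volume.
So the closed set $\bigcup_b\Delta_{T(b)}$ has full volume in $Q_G$ and equals
$Q_G$.

Thus the $T(b)$ are the trees of a triangulation $\tau$. By~\eqref{eq:T} and
Lemma~\ref{lem:degrees}, $\TT_\tau$ is equivalent to the given trianguloid. The
triangulation $\tau$ is unique because it is determined by its trees.
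\end{proof}

\section{Proof of Theorem~\ref{thm:boundary}}\label{sec:boundary}

We first check (T5$'$) for $\TT_\tau$. By (D2) and (D3), the graph
$D(F_\tau(d+e_i),F_\tau(d+e_k))$ is a path from $i$ to $k$. If the two neighborhoods
of $j$ differ, then $j$ lies on this path. In $F_\tau(d+e_k)$, rematch the right
vertex of each arc between $j$ and $k$ to the tail of that arc. This gives a
semi-matching with degree vector $d+e_j$, contrary to $d+e_j\notin A$.

Conversely, take a trianguloid satisfying (T5$'$), and let $\tau$ be the
triangulation given by Theorem~\ref{thm:main}. It remains to show that
$F(a)=F_\tau(a)$ for all $a$. Otherwise, Lemma~\ref{lem:conflict}(1) gives a
conflict $(M,M')$ with $M'\in\tau$ and $M\subset F(a)$ for some $a$. Let $I$ be its
support, and let $\delta(l)$ be the distance in $G$ from $I$ to $l$. Among all
$a\in A$ with $M\subset F(a)$, choose one that minimizes $\sum_l\delta(l)a_l$.

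Let $r\in I$. The graph $F(a)$ conflicts with $M'$, so it lies in no tree of $\tau$,
and hence $a-e_r\notin B$. By~\eqref{eq:closed} and~\eqref{eq:around}, some
$F(a)$-closed set $S$ is disjoint from $I$. Let $i,\bar u,s$ be the last three
vertices of a shortest path in $G$ from $I$ to $S$. Then $F(a)$ matches $\bar u$ to
some $k\in S$, and $\delta(i)<\delta(s)\le\delta(k)$. Put
\[
d:=a-e_k,\qquad R:=\{j\mid d+e_j\in A\},\qquad H:=\bigcup_{j\in R}F(d+e_j).
\]
Rematching $\bar u$ to $i$ shows that $i\in R$.

For $j\in R$, (T3$'$) gives $|N_j(H)|=d_j+1$. For $j\notin R$, (T5$'$) gives
$N_j(H)=N_j(F(a))$. Since $F(a)\subset H$, each vertex of $R\setminus\{k\}$ has
exactly one outgoing arc in $D:=D(H,F(a))$, and the other vertices have none. For
$j\in R\setminus\{k\}$, the subgraph $D_j:=D(F(d+e_j),F(a))$ of $D$ contains a path
from $j$ to $k$, by (D3). Hence $D$ is acyclic, and $D_j$ is the unique path in $D$
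from $j$ to $k$.

Let $j$ be the last vertex of the path $D_i$ that belongs to $I\cup\{i\}$. Then
$j\in R\setminus\{k\}$, and no arc of $D_j$ ends in $I$. This means that
$F(d+e_j)$ contains every edge of $F(a)$ at $I$, so $M\subset F(a+e_j-e_k)$. Since
$\delta(j)\le\delta(i)<\delta(k)$, this contradicts the choice of $a$.\qed

\end{document}
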